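\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[The relative Gieseker problem]
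{The relative Gieseker problem for non-proper varieties in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a morphism from a proper connected variety to an arbitrary variety
over an algebraically closed field of characteristic $p>0$. We prove that if
$f$ splits all tame covers, then it trivializes all regular singular
stratified bundles, and that over $\bar\F_p$, if $f$ splits all finite \'etale
covers, then it trivializes all stratified bundles of finite slope. We show
that with no condition at infinity the statement is false, already for a smooth
projective curve in a smooth quasi-projective variety.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Mal\v{c}ev and Grothendieck \cite{Gro70}, the finite \'etale
covers of a smooth complex variety control its regular singular connections.
Gieseker \cite{Gie75} proposed an analogue for stratified bundles in
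characteristic $p>0$, and Esnault and Mehta \cite{EM10} proved it: on a simply
connected smooth projective variety they are all trivial. Esnault and Srinivas
\cite[Thm.~1.1]{ES17} obtained the relative version. If a morphism $f:Y\to X$ of
smooth projective varieties splits every finite \'etale cover of $X$, then it
trivializes every stratified bundle on $X$. Sun \cite{Sun19} gave another proof.
Langer and Zhang \cite{LZ25} extended the absolute statement to normal proper
varieties, and morphisms of projective varieties which are surjective or
bijective on fundamental groups are studied in \cite{BKP25}, \cite{SZ25},
\cite{Lan25}. For non-proper varieties, a question raised in \cite[4.3]{EM10},
the absolute statement is treated over $\bar\F_p$ in \cite{ES16} when the
boundary has codimension $\ge 2$, and special cases of a tame variant are proved
in \cite{Kin12b}.

In this article we remove all geometric assumptions on the target $X$ from the
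relative theorem. Throughout, $k$ is algebraically closed of characteristic
$p>0$. A {\em variety} is a reduced separated $k$-scheme of finite type,
possibly singular or reducible, and a {\em cover} is a finite \'etale morphism.
A stratified bundle has {\em finite slope} if, along every curve, the poles of
the differential operators acting on it grow at most linearly with their order
(Definition~\ref{defn:slope}, Lemma~\ref{lem:lattices}). This class contains the
regular singular bundles, and the bundles attached to arbitrarily wild covers.

\begin{thm}\label{Mainthm}
Let $f:Y\to X$ be a morphism of varieties over $k$, with $Y$ proper and
connected, and let $\M$ be a stratified bundle of rank $r$ on $X$. Then $f^*\M$
is trivial in each of the following cases.
\begin{enumerate}
\item[(i)] $\M$ is regular singular, and every tame cover of $X$ splits
completely over $Y$.
\item[(ii)] $k=\bar\F_p$, $\M$ has finite slope, and every cover of $X$ splits
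completely over $Y$.
\end{enumerate}
In both cases it suffices to test the covers defined by local systems of rank
$r$ over finite fields of characteristic $p$.
\end{thm}

If $X$ is proper, all stratified bundles are regular singular and all covers
are tame. So (i) contains \cite[Thm.~1.1]{ES17}, with neither smoothness nor
projectivity. Resolution of singularities is not assumed.

The statement one would like to have is that of \cite{ES17} with $X$ arbitrary
and no condition on $\M$. As $Y$ does not meet the boundary, one might expect
the behaviour of $\M$ at infinity to be irrelevant. This statement is false.

\begin{thm}\label{Counter}
Over every $k$ there are a smooth connected quasi-projective variety $X$, a
smooth connected projective curve $Y\subset X$, and a stratified bundle $\M$ of
rank $2$ on $X$, such that every cover of $X$ splits completely over $Y$, while
the vector bundle underlying $\M|_Y$ is not trivial.
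\end{thm}

In terms of fundamental groups, $\pi_1^{\text{\'et}}(Y)\to\pi_1^{\text{\'et}}(X)$
is trivial and $\pi_1^{\rm strat}(Y)\to\pi_1^{\rm strat}(X)$ is not. In
particular the finiteness of the slope cannot be omitted from (ii). We do not
decide whether (ii) holds over larger fields, nor whether
Theorem~\ref{Mainthm} holds for non-proper $Y$.

Following \cite{EM10}, we produce covers from Frobenius periodic bundles by
means of Hrushovski's theorem (\cite{Hru04}, \cite{Var14}). On an open variety
the moduli of semistable bundles are not available. In their place we write the
bundles $E_n$ of $\M$ as images of idempotent matrices of bounded size and
degree (Proposition~\ref{prop:bounded}). Tameness is then imposed by finitely
many constructible conditions on these matrices (Section~\ref{sec:tame}). For
Theorem~\ref{Counter} we do not compute the fundamental group of $X$. We control
covers on a singular mapping torus by Drinfeld's lemma, and we map this torus to
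a smooth family of Anderson's $t$-modules (Section~\ref{sec:counter}).

\section{Some properties of stratified bundles at infinity}\label{sec:slope}

We write $F$ for the absolute Frobenius, and $a^{(p)}$ for the matrix of $p$-th
powers of the entries of $a$. A stratified bundle is a sequence
$\M=(E_n,\sigma_n)_{n\ge0}$ of vector bundles with isomorphisms
$\sigma_n:F^*E_{n+1}\to E_n$. We identify $F^{n*}E_n$ with $E_0$, and write
$\iota_n:E_n\to E_0$ for the resulting $p^n$-linear map. On a smooth variety
the differential operators act on $E_0$ \cite[Thm.~1.3]{Gie75}: one which is
linear over the $p^n$-th powers acts on the first factor of
$\sO\otimes_{F^n}E_n$.

For two lattices over a discrete valuation ring with uniformizer $t$, let
$\dist(\Lambda,\Lambda')$ be the least $c\ge0$ with
$t^c\Lambda\subset\Lambda'\subset t^{-c}\Lambda$. Frobenius pull-back multiplies
this distance by $p$.

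\begin{defn}\label{defn:slope}
A {\em branch} of a variety $X$ is a morphism $\Spec k'((t))\to X$ obtained by
completion from a $k$-morphism $C\setminus\{c\}\to X$, where $C$ is a smooth
curve over an algebraically closed field $k'\supset k$, and $c\in C(k')$.
\begin{enumerate}
\item[(i)] $\M$ has {\em finite slope} if on every branch there are lattices
$\Lambda_n$ in $E_n$ such that $\dist(\Lambda_n,F^*\Lambda_{n+1})$ is bounded.
The bound may depend on the branch.
\item[(ii)] $\M$ is {\em regular singular} if on every branch $E_0$ has a
lattice stable under all the operators $t^j\partial_t^{[j]}$.
\item[(iii)] A cover is {\em tame} if it is tamely ramified on every branch with
$k'=k$.
\end{enumerate}
\end{defn}

For smooth $X$, (ii) is equivalent to the usual definition by logarithmic
lattices along divisors at infinity \cite[Cor.~1.2]{Kin14}. Condition (iii) is
the curve-tameness of \cite{KS10}; see \cite{Kin12a} for its relation to (ii).
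The three notions are preserved by pull-back, and (i) by duality.

Let $R$ be either $k'[[t]]$, or the local ring of a prime divisor on a smooth
variety with \'etale coordinates $s=(s_1,\ldots,s_d)$, where $t=s_1$ is a
uniformizer. Let $v$ be the valuation and $K$ the fraction field. Given $\M$
over $K$, fix a basis of $E_0$, spanning a lattice $\Lambda$. Let $A_\alpha$ be
the matrix giving the values of the divided power derivative
$\partial^{[\alpha]}$ on this basis.

\begin{lemma}\label{lem:lattices}
The following are equivalent.
\begin{enumerate}
\item[(a)] There are lattices $\Lambda_n\subset E_n$ with
$\dist(\Lambda_n,F^*\Lambda_{n+1})$ bounded.
\item[(b)] There are lattices $\Lambda_n\subset E_n$ and an integer $c$ with
$\dist(\Lambda,F^{n*}\Lambda_n)\le cp^n$ for all $n$.
\item[(c)] There is an integer $c$ with $v(A_\alpha)\ge -c|\alpha|$ for all
$\alpha$.
\end{enumerate}
In particular, regular singular bundles have finite slope.
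\end{lemma}
\begin{proof}
The equivalence of (a) and (b) follows from the triangle inequality. Put
$q=p^n$. Assume (b). If $|\alpha|<q$, then $\partial^{[\alpha]}$ preserves
$t^{-cq}F^{n*}\Lambda_n$, which lies between $\Lambda$ and $t^{-2cq}\Lambda$. For
$\alpha\ne0$ we can take $q\le p|\alpha|$, and (c) follows.

Assume (c). The ring ${\rm End}_{R^q}(R)$ is spanned over $R$ by the
$\partial^{[\alpha]}$ with all $\alpha_i<q$. So ${\rm End}_{R^q}(R)\cdot\Lambda$
lies between $\Lambda$ and $t^{-cdq}\Lambda$. As $R$ is free of finite rank over
$R^q$, this lattice is of the form $F^{n*}\Lambda_n$, by Morita equivalence.
\end{proof}

The passage from curves to divisors uses a generic transversal curve, in the
spirit of \cite{Kin14}.

\begin{lemma}\label{lem:generic}
Let $\M$ have finite slope on a smooth connected variety $V$. Then the
conditions of Lemma~\ref{lem:lattices} hold at every prime divisor $D$ of every
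normal variety birational to $V$.
\end{lemma}
\begin{proof}
Take coordinates $s$ at the generic point of $D$ as above, and let
$\bar s_i\in k(D)$ be their residues. Let $u_1=1$, let $u_2,\ldots,u_d$ be
indeterminates, and let $k'$ be an algebraic closure of $k(D)(u_2,\ldots,u_d)$.
The equations $s_i=\bar s_i+u_it$, $i\ge2$, define a smooth $k'$-curve through
the generic point of $D$. This gives a branch of $V$, for which $K\to k'((t))$
preserves the valuation. On it, $\partial_t^{[j]}$ has the matrix
$\sum_{|\alpha|=j}u^\alpha A_\alpha$. The monomials in this sum are linearly
independent over $k(D)$, so its valuation is $\min_{|\alpha|=j}v(A_\alpha)$. Thus
(c) on the branch implies (c) at $D$.
\end{proof}

A {\em chart} is a smooth connected affine variety $V$, with \'etale
coordinates, on which $E_0$ has a basis $m_1,\ldots,m_r$. Fix a normal
compactification $\bar V$, with function field $K$. For a divisor $H$ on $\bar V$
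put $L(H)=H^0(\bar V,\sO(H))$. We call $x\in E_{n,K}$ {\em $H$-bounded} if the
coordinates of $\iota_nx$ lie in $L(p^nH)$, and similarly for $E_{n,K}^\vee$.
Since $\langle y,x\rangle^{p^n}=\langle\iota_ny,\iota_nx\rangle$,
\begin{equation}\label{pairing}
\langle y,x\rangle\in L(H+H')\quad\text{if $x$ is $H$-bounded and $y$ is
$H'$-bounded.}
\end{equation}
If $s$ is a separating transcendence basis of $K$, every $m\in E_{0,K}$ is
uniquely a sum
\[m=\sum_{0\le\beta_i<p^n}s^\beta\,\iota_n([m]_{n,\beta}),\qquad
[m]_{n,\beta}\in E_{n,K}.\]

\begin{lemma}\label{lem:components}
Let $\M$ have finite slope on the chart $V$. Given $s$ and $m$, there is an
effective divisor $H$ such that $[s^\alpha m]_{n,\beta}$ is $H$-bounded for all
$n$ and all $0\le\alpha_i,\beta_i<p^n$. If $s$ is a system of \'etale coordinates
on $V$ and $m$ is regular on $V$, one can take $H$ supported on
$\bar V\setminus V$.
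\end{lemma}
\begin{proof}
Where $s$ is a system of \'etale coordinates on $V$ and $m$ is regular, these
vectors are regular. It remains to treat one of the finitely many other prime
divisors of $\bar V$, with valuation $v$. Put $q=p^n$. For $g\in K$ write
$g=\sum s^\beta g_\beta^q$. With $ds=ds_1\wedge\cdots\wedge ds_d$, the Cartier
operator $\mathsf C$ gives
\[g_\beta\,ds=\mathsf C^n\bigl((s_1\cdots s_d)^{q-1}s^{-\beta}g\,ds\bigr).\]
As $\mathsf C^n$ is $q^{-1}$-linear and preserves regular forms,
$v(\mathsf C^n\omega)\ge\lfloor v(\omega)/q\rfloor$. Hence
$v(g_\beta^q)\ge v(g)-cq$, with $c$ independent of $n$, $\beta$ and $g$. Apply
this to the coordinates of $s^\alpha m$ in a basis of the lattice $\Lambda_n$ of
Lemma~\ref{lem:lattices}\,(b). Passing between this basis and $(m_j)$ changes
valuations by $O(q)$, so the coordinates of $\iota_n[s^\alpha m]_{n,\beta}$ have
poles of order $O(q)$.
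\end{proof}

\begin{prop}\label{prop:bounded}
Let $\M$ have finite slope on the chart $V$. There are an integer $N$, a finite
dimensional $k$-subspace $L\subset\sO(V)$, and maps $i_n:E_n\to\sO^N$,
$j_n:\sO^N\to E_n$ with $j_ni_n=1$, such that all the matrices
\[e_n=i_nj_n,\qquad a_n=i_n\,\sigma_n\,F^*j_{n+1},\qquad
b_n=F^*i_{n+1}\,\sigma_n^{-1}j_n\]
have their entries in $L$.
\end{prop}
\begin{proof}
Let $s$ be the \'etale coordinates of $V$. For a section $x$ of $E_n$,
\[\iota_nx=\sum_j\langle m_j^\vee,\iota_nx\rangle m_j
=\sum_{j,\alpha}\langle[m_j^\vee]_{n,\alpha},x\rangle^{p^n}s^\alpha m_j.\]
Taking the component $[\,\cdot\,]_{n,0}$, we find
\[{\rm id}_{E_n}=\sum_{j,\alpha}[s^\alpha m_j]_{n,0}\otimes[m_j^\vee]_{n,\alpha}.\]
By Lemma~\ref{lem:components} for $\M$ and $\M^\vee$, all the vectors and
covectors here are $H$-bounded, for a single $H$ supported at infinity. Pairing
with $r$ of the covectors which are independent over $K$, we see from
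\eqref{pairing} that the vectors span a $k$-space of dimension at most
$N=r\dim L(2H)$. Expanding them in a basis of that space, we get
${\rm id}_{E_n}=\sum_{l=1}^Nx_l\otimes y_l$ with $H$-bounded sections $x_l,y_l$,
some possibly zero. The $x_l$ define $j_n$ and the $y_l$ define $i_n$. The
Frobenius pull-back of an $H$-bounded section of $E_{n+1}$, or of its dual, is
$pH$-bounded at level $n$. By \eqref{pairing} we can take $L=L((p+1)H)$.
\end{proof}

\begin{rmk}
Conversely, given such maps, the lattices $j_n(k'[[t]]^N)$ show that $\M$ has
finite slope. So on a smooth variety it is enough to check
Lemma~\ref{lem:lattices}\,(c) at the boundary divisors of one normal
compactification. If the boundary has codimension $\ge2$, as in \cite{ES16},
every stratified bundle has finite slope.
\end{rmk}

\section{Reduction to a constructible correspondence}\label{sec:red}

Let $f:Y\to X$ be as in Theorem~\ref{Mainthm}. Let $\M$ have finite slope and
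rank $r$, and assume that {\em $f^*\M$ is not trivial}. We have to construct a
local system on $X$ which is not constant on $Y$.

Call a morphism $X'\to X$ {\em good} if it is proper and surjective, and $X'$ is
given as the complement of a strict normal crossings divisor in a smooth
projective, possibly disconnected, variety $\bar X'$. Good morphisms exist by
\cite[Thm.~4.1]{dJ96}. Choose one, and add to its components those of a smooth
projective variety $Y'$ which surjects onto $Y$.

Let $X_0$ be the disjoint union of finitely many charts covering $X'$. Let $X_1$
and $X_2$ be the reduced double and triple fibre products of $X_0$ over $X$.
They are affine. Covers satisfy effective descent for proper surjections and
for open coverings, and are insensitive to nilpotents
\cite[IX, 4.10, 4.12]{SGA1}. So a local system on $X$ with finite stalks is the
same as one on $X_0$ with a descent datum on $X_1$.

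Apply Proposition~\ref{prop:bounded} to the charts, with a common $N$. We denote
pull-backs along the projections by upper indices. The canonical isomorphism
between the two pull-backs of $E_n$ to $X_1$, composed with $i_n^1$ and $j_n^2$,
is a matrix $\varphi_n$ over $\sO(X_1)$. It satisfies
\[\varphi_n=a_n^1\,\varphi_{n+1}^{(p)}\,b_n^2,\qquad
\varphi_{n+1}^{(p)}=b_n^1\,\varphi_n\,a_n^2.\]
Let $\mu_n$ be the maximal pole order of $\varphi_n$ along the boundary of a
normal compactification of the normalization of $X_1$. The second identity
gives $p\mu_{n+1}\le\mu_n+c$ for a constant $c$. So $\mu_n$ is bounded, and the
entries of all the $\varphi_n$ lie in a finite dimensional space too. Thus the
\[\xi_n=(e_n,a_n,b_n,\varphi_n)\]
lie in a finite dimensional $k$-vector space of quadruples of matrices.

Let $T$ be the closed subscheme of this affine space on which $e$ is an
idempotent of rank $r$, $\varphi$ restricts to $e$ on the diagonal, and
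$\varphi^{12}\varphi^{23}=\varphi^{13}$ on $X_2$. A point $\xi$ of $T$ gives the
vector bundle ${\rm Im}(e)$ on $X_0$ with a descent datum on $X_1$. Restricting
to the charts of $Y'$ and glueing, we get a vector bundle on $Y'$, with an
isomorphism between its two pull-backs to $Y''=(Y'\times_YY')_{\rm red}$. We call
$\xi$ {\em trivial on $Y$} if this bundle has a basis of global sections
compatible with the isomorphism. As $Y'$ and $Y''$ are proper, this is a
constructible condition, by cohomology and base change.

Define the constructible set $C\subset T\times T$ of the pairs $(\xi,\xi')$ with
\begin{equation}\label{defC}
ab=e,\qquad ba=e'^{(p)},\qquad\varphi=a^1\varphi'^{(p)}b^2,\qquad
\xi\text{ not trivial on }Y.
\end{equation}
A {\em path} is a sequence of points whose consecutive pairs lie in $C$. A {\em
cycle} is a periodic path.

\begin{lemma}\label{lem:path}
For $n_0$ large, $(\xi_n)_{n\ge n_0}$ is a path.
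\end{lemma}
\begin{proof}
Only the last condition of \eqref{defC} needs proof. Let $\sB$ be the coherent
$\sO_Y$-algebra of functions on $Y'$ whose two pull-backs to $Y''$ agree, and
let $\tilde Y=\Spec\sB$. The map $Y'\to\tilde Y$ is surjective and is constant on
the fibres over $Y(k)$. So $\tilde Y\to Y$ is a finite universal homeomorphism,
and some power $F_Y^l$ factors through it. If $\xi_n$ is trivial on $Y$, the
projection formula shows that $E_n$ is trivial on $\tilde Y$, and so
$f^*E_{n-l}$ is trivial when $n\ge l$. If this happens for infinitely many $n$,
all the $f^*E_n$ are trivial. As $H^0(Y,\sO)=k$ is perfect, their bases can then
be chosen compatibly with the $\sigma_n$. So $f^*\M$ is trivial, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cycle}
A cycle of period $m$ in $T(k)$ defines a local system $\LL$ of
$\F_{p^m}$-vector spaces of rank $r$ on $X$, which is not constant on $Y$.
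\end{lemma}
\begin{proof}
Index the cycle by $\Z/m$, and put $q=p^m$, $E={\rm Im}(e_0)$. The product
$a_0a_1^{(p)}\cdots a_{m-1}^{(p^{m-1})}$ is an isomorphism $F^{m*}E\to E$,
compatible with $\varphi_0$. Lang's map $u\mapsto u(u^{(q)})^{-1}$ on $GL_r$ is
an \'etale $GL_r(\F_q)$-torsor. Hence the fixed vectors form an $\F_q$-local
system $\LL_0$ on $X_0$ with $\LL_0\otimes_{\F_q}\sO=E$, as in \cite{LS77}. It
inherits the descent datum, and descends to $\LL$ on $X$. A basis of $f^*\LL$
would make the point of index $0$ trivial on $Y$.
\end{proof}

\section{Proof of Theorem~\ref{Mainthm} in the finite slope case}\label{sec:finite}

We use Hrushovski's theorem in the form \cite[Thm.~0.1]{Var14}. Let $Z$ be an
irreducible scheme of finite type over $\bar\F_p$, defined over $\F_q$, with
geometric Frobenius $\phi_q$. Let $\Gamma\subset Z\times Z$ be irreducible,
locally closed and dominant over both factors. Then for large $n$, $\Gamma$
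contains a point $(z,\phi_q^nz)$. The last step below, which turns such a point
into a periodic one, is that of \cite[Prop.~5.5]{Fak03} and \cite{EM10}.

\begin{lemma}\label{lem:closing}
Let $T$ be a scheme of finite type over $\bar\F_p$ and $C\subset T\times T$ a
constructible set. If there is an infinite path in $T(k)$ for some field
$k\supset\bar\F_p$, then there is a cycle in $T(\bar\F_p)$.
\end{lemma}
\begin{proof}
Give the set of scheme points of $T$ the constructible topology, which is
compact Hausdorff. Call $\eta'$ a successor of $\eta$ if some point of $C$
projects to $\eta$ and $\eta'$. This relation is closed, because $C$ is compact.
Consider the non-empty closed sets $\Omega$ in which every point has a
successor belonging to $\Omega$. The cluster points of any infinite sequence of
successors form such a set. By compactness and Zorn's lemma there is a minimal
one, $\Omega$.

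Choose $\eta\in\Omega$ whose Zariski closure $Z$ has minimal dimension. Then
$Z\cap\Omega=\{\eta\}$, and $Z$ is open in the constructible topology. An
infinite sequence of successors in $\Omega$ has all of $\Omega$ as its cluster
set, by minimality. So it passes through $\eta$ twice, say $m$ steps apart. The
constructible set of pairs joined by a path of length $m$ therefore has a point
with both projections equal to $\eta$. Hence it contains some
$\Gamma\subset Z\times Z$ as above.

Take $q$ such that $T$, $C$ and $Z$ are defined over $\F_q$. We get a path in
$T(\bar\F_p)$ from a point $z$ to $\phi_q^nz$. Its images under the powers of
$\phi_q^n$ are paths. Their concatenation is periodic, as the path is defined
over a finite field.
\end{proof}

For $k=\bar\F_p$, Lemmas~\ref{lem:path}, \ref{lem:closing} and \ref{lem:cycle}
give a local system of rank $r$ on $X$ which is not constant on $Y$. This proves
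Theorem~\ref{Mainthm}\,(ii).

\section{Proof of Theorem~\ref{Mainthm} in the regular singular case}\label{sec:tame}

Now $k$ is arbitrary and $\M$ is regular singular. We have to make the local
system tame, and to lift it from a closed fibre of a model. We first reduce
tameness to finitely many divisors.

\begin{lemma}\label{lem:test}
There is a good morphism $X'\to X$ such that a cover of $X$ is tame as soon as
its pull-back to $X'$ is tamely ramified along $\bar X'\setminus X'$.
\end{lemma}
\begin{proof}
By \cite[Thm.~7.3]{dJ96} and Noetherian induction, $X$ is a finite disjoint
union of irreducible locally closed subsets $U_j$ with the following data.
There is a good morphism from some $X'_j$ onto the closure of $U_j$, and a finite
group $G_j$ acts on $(\bar X'_j,X'_j)$ over $X$. Over $U_j$, the map
$X'_j\to X'_j/G_j$ is a torsor and $X'_j/G_j\to X$ is finite radicial. An element
of $G_j$ which fixes a point preserves each boundary component through that
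point.

Let $\gamma:\Spec K\to U_j$ be a branch, $K=k((t))$. Choose a lift $\gamma'$ in
$X'_j(\bar K)$. It defines a homomorphism ${\rm Aut}(\bar K/K)\to G_j$. Let $P$ be
the image of the wild inertia group. It fixes the specialization
$c\in\bar X'_j(k)$ of $\gamma'$. Consider the stratum through $c$ of the
stratification of $\bar X'_j$ by intersections of boundary components. The {\em
type} of $(\gamma,\gamma')$ consists of $j$, of $P$, and of the connected component
through $c$ of the fixed locus of $P$ in that stratum. There are finitely many
types.

Let $Z\to X$ be a cover whose pull-back to $X'_j$ is tamely ramified along the
boundary, and let $\bar Z$ be the normalization of $\bar X'_j$ in this pull-back.
The group $G_j$ acts on $\bar Z$. We claim that $Z$ is tamely ramified on $\gamma$
if and only if $P$ acts trivially on the set $\bar Z_c$.

Specialization maps the geometric fibre $Z_\gamma$ onto $\bar Z_c$, equivariantly
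for the wild inertia group. This gives one implication. By Abhyankar's lemma,
the preimage of $z\in\bar Z_c$ is a torsor under the Galois group $I$ of
$\hat\sO_z/\hat\sO_c$, which is a quotient of a product of groups $\mu_n$,
$p\nmid n$, indexed by the boundary components through $c$. If $P$ fixes $z$,
then it commutes with $I$, because it preserves these components. So the wild
inertia group acts on the torsor through $I$, hence trivially. The claim follows.

The reduced preimage in $\bar Z$ of a stratum is \'etale over it. By the claim,
the tameness of $Z$ on $\gamma$ depends only on the type. For each type which
occurs choose one branch, and take the largest open subset of its smooth
projective curve on which the map to $X$ is defined. Let $X'$ be the disjoint
union of these curves and of the $X'_j$.
\end{proof}

We carry out Section~\ref{sec:red} with this $X'$. Let $D$ be a component of
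$\bar X'\setminus X'$, with $R$, $K$, $v$ and $t=s_1,\ldots,s_d$ as in
Section~\ref{sec:slope}. Fix a chart of $X_0$ with function field $K$. We
consider sequences of matrices $g_n\in GL_r(K)$ and integers
$0\le\delta_{n,i}<p$, $\varepsilon_{n,ij}\in\{0,1\}$, subject to
\begin{equation}\label{cert}
\begin{gathered}
v(g_{n,ij})\ge\varepsilon_{n,ij}-\delta_{n,j},\qquad
v(\det g_n)=-\textstyle\sum_i\delta_{n,i},\\
p\,\varepsilon_{n+1,ij}\ge\varepsilon_{n,ij}+\delta_{n,i}-\delta_{n,j}.
\end{gathered}
\end{equation}
These integers record the digits and the ordering of a system of parabolic
weights; compare the exponents of \cite[\S3]{Gie75}. The point is that
\eqref{cert} involves only two consecutive levels.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(i)] There are a divisor $H$ and $H$-bounded bases $(x_{n,i})_i$ of the
$E_{n,K}$, in which the matrices $g_n$ of the $\sigma_n$ satisfy \eqref{cert} for
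suitable $\delta_n,\varepsilon_n$.
\item[(ii)] If a sequence $(g_n,\delta_n,\varepsilon_n)$ satisfying \eqref{cert}
has period $m$, then the local system on $\Spec K$ defined by
$g_0g_1^{(p)}\cdots g_{m-1}^{(p^{m-1})}$ is tamely ramified at $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \cite[Cor.~1.2]{Kin14}, $E_{0,K}$ has a lattice $\Lambda$ stable under the
logarithmic differential operators, that is, those which preserve all the ideals
$t^lR$. Let $\lambda_1,\ldots,\lambda_r$ be a basis of $\Lambda$, and put $q=p^n$.
In the notation of Lemma~\ref{lem:components}, the $R^q$-linear operator
$g\mapsto t^{\beta_1}g_\beta^q$ is logarithmic. So the vectors
$t^{\beta_1}\iota_n[\lambda_i]_{n,\beta}$ lie in $\Lambda$. They generate it, and
we extract a basis from them. We obtain vectors $x_{n,i}$ among the
$[\lambda_j]_{n,\beta}$, and $w_{n,i}\in q^{-1}\Z\cap[0,1)$, such that the
$t^{qw_{n,i}}\iota_nx_{n,i}$ are a basis of $\Lambda$. The $x_{n,i}$ are bounded
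by Lemma~\ref{lem:components}.

Comparing the bases of $\Lambda$ for $n$ and $n+1$ gives
\[\bigl(t^{q(pw_{n+1,j}-w_{n,i})}g_{n,ij}^q\bigr)_{ij}\in GL_r(R).\]
Renumbering the bases one after the other, we may assume that the diagonal
entries are units. Then $\delta_{n,i}=pw_{n+1,i}-w_{n,i}=-v(g_{n,ii})$ is an
integer in $[0,p-1]$, and $v(\det g_n)$ is as required. Moreover
\[v(g_{n,ij})\ge w_{n,i}-w_{n,j}-\delta_{n,j},\qquad
p(w_{n+1,i}-w_{n+1,j})=w_{n,i}-w_{n,j}+\delta_{n,i}-\delta_{n,j}.\]
Rounding up gives \eqref{cert} with
$\varepsilon_{n,ij}=\lceil w_{n,i}-w_{n,j}\rceil$.

(ii) Let $w_{n,i}\in(p^m-1)^{-1}\Z$ be the periodic solution of
$pw_{n+1,i}=w_{n,i}+\delta_{n,i}$. For fixed $i,j$ the numbers
$\kappa_n=\varepsilon_{n,ij}-w_{n,i}+w_{n,j}$ satisfy $p\kappa_{n+1}\ge\kappa_n$.
So $p^m\kappa_n\ge\kappa_n$, and $\kappa_n\ge0$. Over $K(t^{1/(p^m-1)})$, multiply
the $i$-th basis vector of level $n$ by $t^{w_{n,i}}$. The $(i,j)$ entry of the
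new matrix $g_n$ has valuation $\ge\kappa_n\ge0$, and the determinant is a unit.
So the local system is unramified over this tame extension.
\end{proof}

We enlarge $T$ and $C$. For each $D$ we add to $\xi_n$ the data
$\delta_n,\varepsilon_n$ and the $N\times r$ matrix $x_n$ with columns
$i_n(x_{n,i})$. By \eqref{pairing} its entries lie in a finite dimensional
subspace of $K$ independent of $n$. To \eqref{defC} we add the conditions that
$x$ has rank $r$, that $ex=x$, and that $ax'^{(p)}=xg$ for a matrix $g$ which
satisfies \eqref{cert} with $\delta,\varepsilon,\varepsilon'$. These are
constructible: the entries of $g$ are quotients of minors, and the order along
$D$ is a constructible function on a finite dimensional space of rational
functions. The sequence $(\xi_n)_{n\ge n_0}$ is still a path.

Put $W=X'\times_XX'$, and choose a good morphism $W'\to W_{\rm red}$ whose
compactification maps to $\bar X'\times\bar X'$. Choose a smooth affine
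$\bar\F_p$-scheme $S$ with $\sO(S)\subset k$, over which all these varieties and
morphisms, and bases of the finite dimensional spaces above, have flat models.
The bundle $\M$ is not spread out. Enlarging $\sO(S)$, we may assume:
\begin{enumerate}
\item[1)] the compactifications are smooth and projective over $S$, with relative
strict normal crossings boundaries, their components and the boundary
components have geometrically integral fibres, and the constructions of
Section~\ref{sec:red} commute with passage to the fibres;
\item[2)] $Y_S\to S$ is proper, with geometrically reduced and connected fibres;
\item[3)] the models of $W'\times_WW'$ and $X'\times_XX'\times_XX'$ are, as sets,
unions of closed subschemes which are faithfully flat over $S$ with
geometrically integral fibres.
\end{enumerate}
Our conditions then define $T_S\to S$ and a constructible set
$C_S\subset T_S\times_ST_S$, which has an infinite path of $k$-points. Apply
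Lemma~\ref{lem:closing} to $T_S$ as a scheme over $\bar\F_p$. The resulting cycle
lies over a single closed point $o\in S$. By Lemmas~\ref{lem:cycle} and
\ref{lem:weights}\,(ii), applied on the fibre, there is a local system $\LL_o$ of
rank $r$ on $X_o$, not constant on $Y_o$, whose pull-back to $X'_o$ is tamely
ramified along the boundary.

Let $A$ be the henselization of $\sO_{S,o}$, embedded in $k$ over $\sO(S)$. For
the complement of a relative normal crossings divisor in a smooth proper
$A$-scheme, restriction to the closed fibre is an equivalence on covers tamely
ramified along the divisor \cite[XIII, \S2]{SGA1}. So the pull-back of $\LL_o$
extends to a tamely ramified local system on $X'_A$. Its two pull-backs to $W'_A$
are tamely ramified, by Abhyankar's lemma. Hence the isomorphism between them on
$W'_o$ extends to $W'_A$.

The locus where two morphisms of local systems agree is open and closed. Over
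$A$, every connected component of the two schemes in 3) meets the closed fibre.
Therefore the isomorphism descends to $W_A$ and satisfies the cocycle condition.
We obtain a local system $\LL_A$ on $X_A$ which extends $\LL_o$. Its pull-back
$\LL$ to $X$ is tame by Lemma~\ref{lem:test}. By 2), the specialization map
$\pi_1^{\text{\'et}}(Y)\to\pi_1^{\text{\'et}}(Y_o)$ is surjective
\cite[X, Cor.~2.4]{SGA1}. So $\LL$ is not constant on $Y$. This proves
Theorem~\ref{Mainthm}\,(i).

\section{Proof of Theorem~\ref{Counter}}\label{sec:counter}

This section is independent of the previous ones. Its main point is the following
statement.

\begin{prop}\label{prop:B}
There are a smooth connected quasi-projective variety $B$ and classes
$u_n\in H^1(B,\sO)$, $n\ge0$, with $F^*u_{n+1}=u_n$, such that for no non-empty
cover $B'\to B$ does $u_0$ lie in $(F^*-1)H^1(B',\sO)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Counter}, given Proposition~\ref{prop:B}]
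Identify $\G_a/(\Z/p)$ with $\G_a$ by $\lambda\mapsto\lambda^p-\lambda$, and let
$P\to B$ be the $\G_a$-torsor of class $u_0$. Let $\sG\to B$ be the $\Z/p$-gerbe
of $\G_a$-torsors $Q$ endowed with an isomorphism $Q/(\Z/p)\cong P$. Let $\G_a$ act
on $\PP^3$ by
\[(a_1:b_1:a_2:b_2)\mapsto(a_1+\lambda b_1:b_1:a_2+\lambda b_2:b_2).\]
The subgroup $\Z/p$ acts freely off the line $\ell=\{b_1=b_2=0\}$. Twisting by the
universal torsor $Q$ gives a $\PP^3$-bundle over $\sG$. Let $X$ be the open part
corresponding to $\PP^3\setminus\ell$. Equivalently, $X\to B$ is the twist of
$(\PP^3\setminus\ell)/(\Z/p)$ by $P$. It is smooth and connected. It is open in
the twist of $\PP^3/(\Z/p)$, which is projective over $B$, so it is
quasi-projective.

Let $Z$ be a connected cover of $X$. By purity of the branch locus, and since
$\PP^3$ is simply connected, $Z$ comes from a connected cover $\sG'\to\sG$. The
inertia group $\Z/p$ acts on $\sG'$ over $\sG$, either trivially or freely. If it
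acts freely, then $\sG'$ has no stabilizers and is a cover of $B$, on which $Q$
shows that $u_0\in(F^*-1)H^1(\sO)$. This is excluded. So the action is trivial,
and $Z$ splits completely over every closed fibre
$X_b=(\PP^3\setminus\ell)/(\Z/p)$.

Let $Y\subset X_b$ be a general intersection of two very ample divisors of
$\PP^3/(\Z/p)$. It is a smooth projective curve, and its preimage in $\PP^3$ is
connected. Let $v\in H^1(X,\sO)$ be the class of $Q$. Then $v|_Y$ is the image of
a non-trivial $\Z/p$-torsor under the injection $H^1(Y,\Z/p)\to H^1(Y,\sO)$. So
$v|_Y\ne0$. As $F^*v-v=u_0$, the classes
\[v_n=v-(u_1+\cdots+u_n)\]
satisfy $F^*v_{n+1}=v_n$. The extensions $E_n$ of $\sO$ by $\sO$ with these classes
form a stratified bundle. The extension $E_0|_Y$ does not split, so
$h^0(E_0|_Y)=1$ and $E_0|_Y$ is not trivial.
\end{proof}

We construct $B$ by extending data from a singular curve. Let $N\to W$ be a
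morphism from a projective curve to a smooth quasi-projective variety. To {\em
refine} $W$ means to replace it by a smooth quasi-projective $W$-variety through
which $N\to W$ factors, and to pull back all data.

\begin{lemma}\label{lem:refine}
Let $\sB$ be a vector bundle on $W$. Each of the following can be achieved by
refining.
\begin{enumerate}
\item[(i)] A given vector bundle on $N$ comes from $W$.
\item[(ii)] A given class in $H^0(N,\sB)$ or in $H^1(N,\sB)$ comes from $W$.
\item[(iii)] A given class in $H^1(W,\sB)$ which vanishes on $N$ vanishes.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take the product of $W$ with a Grassmannian and a projective space. In
the same way we may assume that $N\to W$ is an embedding. For $H^0$ in (ii), take
the total space of $\sB$. For $H^1$, embed $\sB$ as a subbundle in
$\sB'=\sO(m)^l$, with $H^1(N,\sB')=0$, and extend a section of $\sB'/\sB$ whose
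boundary is the given class. For (iii), take the $\sB$-torsor defined by the class.
\end{proof}

We now build a family of shtukas in the sense of Drinfeld, modelled on
Moret-Bailly's pencils \cite{MB81}. Let $\PP$ be the projective line over $\F_p$,
with coordinate $z$. For a bundle $\sE$ on $W\times\PP$, we write $\sE(m)$ for
$\sE(m\cdot\infty)$ and $F^*\sE$ for $(F_W\times1)^*\sE$.

Let $L$ be a projective line over $k$ with coordinates $(a:b)$. On $L\times\PP$ let
$\sE\subset\sO\epsilon_1\oplus\sO\epsilon_2$ be the bundle of sections with value
in $\langle a\epsilon_1+b\epsilon_2\rangle$ at $z=0$, and in
$\langle b\epsilon_1+a\epsilon_2\rangle$ at $z=\infty$. On the fibres it is
$\sO(-1)^2$ or $\sO\oplus\sO(-2)$. The matrix $g={\rm diag}(z,z^{-1})$ is an
isomorphism $\sE_{(1:0)}\to\sE_{(0:1)}$. Glueing by $g$, we get a bundle $\sE$ on
$N_0\times\PP$, where $N_0$ is a nodal cubic.

As $\sE(2)$ is globally generated on the fibres, it is the cokernel of a
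subbundle inclusion $\sB_1\boxtimes\sO(-1)\to\sB_0\boxtimes\sO$. Use
Lemma~\ref{lem:refine}\,(i), (ii), and pass to the open set where the extended map
is still a subbundle inclusion. This extends $\sE$ to $W\times\PP$, for some
$N_0\to W$. On all fibres its summands have degrees in $[-2,0]$.

Replace $W$ by the tower of two $\PP^1$-bundles which parametrizes chains
$\sE\supset\sE'\supset\sE''$, with quotients of length one supported at
$z=\infty$. Then $\sE''\supset\sE(-2)$. Lift $L$ to it by taking, near $\infty$,
\[\sE'=z^{-1}(\sO\epsilon_1\oplus\sO\epsilon_2),\qquad\sE''=z^{-1}F^*\sE.\]
The points $(1:0)$ and $(0:1)$ go to two distinct points of the projective line
$L'$ of chains over the node with $\sE''=\sE(-1)$. So we obtain $N\to W$, where
$N=L\cup L'$ is a cycle of two lines. On $L'$ we identify $\sE$ with
$\sE_{(1:0)}$. The glueing is then the identity at one node of $N$, and $g$ at the
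other.

For $\nu\in\{2,3,4\}$, multiplication by $z^\nu$ in the basis
$\epsilon_1,\epsilon_2$ defines on $N\times\PP$ a map
\begin{equation}\label{phi}
\phi_\nu:F^*\sE\to\sE''(\nu+1),
\end{equation}
which is an isomorphism along $z=\infty$. The bundle of homomorphisms here has no
$H^1$ on the fibres over $W$, since it contains
$(F^*\sE)^\vee\otimes\sE(\nu-1)$ with finite colength. So its direct image is a
vector bundle on $W$, compatible with base change. After refining, the three maps
$\phi_\nu$ are defined on $W\times\PP$, and are isomorphisms along $z=\infty$.

Let $\sA$ be the direct image on $W$ of $\sE|_{W\times\A^1}$. It is an
$\sO_W[z]$-module, and each $\phi_\nu$ gives a $p$-linear endomorphism of $\sA$
commuting with $z$. The next construction is that of the $t$-module attached to a
$t$-motive \cite{And86}.

\begin{lemma}\label{lem:tmodule}
The functor on $W$-schemes of the $\sO$-linear forms $x$ on $\sA$ with
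$x(\phi_\nu m)=x(m)^p$ for all $m$ is represented by a smooth affine $W$-scheme
$V_\nu$ of finite type.
\end{lemma}
\begin{proof}
For $l\ge3$, the direct images $\sA_l$ of $\sE(l)$ and $\sA''_l$ of $\sE''(l)$ are
vector bundles compatible with base change. Both families exhaust $\sA$, and
$\sA_l\subset\sA''_{l+2}$. Let $V^{(l)}$ be the scheme of linear forms on
$\sA''_{l+\nu+1}$ which satisfy the equation for $m\in\sA_l$. The map
$F^*\sA_l\to\sA''_{l+\nu+1}$ is injective on fibres, and $x(m)^p$ has zero
differential. So $V^{(l)}$ is smooth over $W$.

Let $m_1,m_2$ lift a local basis of $\sA_{l+1}/\sA_l$. As \eqref{phi} is an
isomorphism at $\infty$, the $\phi_\nu m_i$ give a basis of
$\sA''_{l+\nu+2}/\sA''_{l+\nu+1}$. Moreover
$m_i\in\sA''_{l+3}\subset\sA''_{l+\nu+1}$. So the two new equations determine the
two new values of $x$, and $V^{(l+1)}\to V^{(l)}$ is an isomorphism.
\end{proof}

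The sheaf $\sA^{\otimes3}$, the tensor product being over $\sO_W$, is a module over
$\sO_W[z_1,z_2,z_3]$. It carries the $p$-linear maps
\[\phi=\phi_2\otimes\phi_3\otimes\phi_4,\qquad\psi=z_1^2z_2\,\phi.\]
Put $\zeta=z_1z_2z_3$ and $\eta=z_1^2z_2^3z_3^4$, and let $\sigma$ raise the
coefficients in $k$ to the $p$-th power. On $N$, the vector $\epsilon_1$ spans a
direct summand $\sK$ of $\sA[1/z]$, glued by $z$. Hence $H^1(N,\sA^{\otimes3})[1/\zeta]$
has the direct summand
\[H^1(N,\sK^{\otimes3})=k[z_1^{\pm1},z_2^{\pm1},z_3^{\pm1}]/(\zeta-1).\]
On it $\phi=\eta\sigma$ and $\psi=\zeta^4\sigma$. So the class of $1$ is fixed by
$\zeta$ and by $\psi$. It therefore lifts to $u\in H^1(N,\sA^{\otimes3})$, and
after multiplying $u$ by a power of $\zeta$ we have $\psi u=u$.

The sheaf $\sA^{\otimes3}$ is the union of the bundles $\sA_l^{\otimes3}$. By
Lemma~\ref{lem:refine}\,(ii) and then (iii), we may assume that
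$u\in H^1(W,\sA^{\otimes3})$ and that $\psi u=u$ on $W$.

Let $B$ be the connected component of $V_2\times_WV_3\times_WV_4$ which contains the
zero section over $N$. The product of the three universal forms $x,y,w$ is a map
$\mu$ from $\sA^{\otimes3}$ to $\sO_B$, with $\mu(\phi m)=\mu(m)^p$. Define
\[u_n=\mu\bigl((z_1^2z_2)^nu\bigr)\in H^1(B,\sO).\]
The equation $\psi u=u$ gives $F^*u_{n+1}=u_n$.

It remains to study $u_0$ on the covers of $B$. We use Drinfeld's lemma
(\cite[Thm.~2.1]{Dri80}, \cite[Thm.~16.2.4]{SW20}): if a cover of a product of two
connected varieties over $\F_q$ is isomorphic to its pull-back by the
$q$-Frobenius of one factor, then its monodromy factors through the product of the
two fundamental groups.

\begin{lemma}\label{lem:drinfeld}
Let $S_1,\ldots,S_n$ be smooth connected varieties over $\bar\F_p$, defined over
$\F_q$, with geometric Frobenius maps $\tau_i$. Let $c_1,\ldots,c_n\ge0$ be distinct
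integers. A cover $Z$ of $\prod S_i$ which is isomorphic to its pull-back by
$\prod\tau_i^{c_i}$ splits over a product of connected covers of the $S_i$.
\end{lemma}
\begin{proof}
We may enlarge $q$ at will. The $\tau_i$ permute the isomorphism classes of covers,
and a power of $\prod\tau_i$ fixes that of $Z$. So for $n=2$ a power of $\tau_1$
fixes it, and Drinfeld's lemma applies.

In general, replace the $S_i$ by covers, so that $Z$ splits on the $n$ coordinate
axes through one closed point. We show by induction on $n$ that $Z$ is then
split. The case $n=2$ applies to the slice $S_i\times S_j$ through any closed
point. So if $Z$ splits on one copy of $S_i$ in this slice, it splits on all of
them. Moving one coordinate at a time, we see that $Z$ splits on the copy of $S_n$
through every closed point.

By induction, each connected component $Z^0$ of $Z$ has a section over
$S_1\times\cdots\times S_{n-1}$. Its generic fibre over this product is connected
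and has a rational point, so it is geometrically connected. Hence the general
closed fibre is connected. It is also split, so $Z^0$ has degree one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Put $P_\nu=\F_p[x_n:n\in\Z]/(x_{n+\nu}-x_n^p)$, the perfection of a polynomial ring
in $\nu$ variables. Let $U=\Spec(P_2\otimes P_3\otimes P_4\otimes k)$, and call the
three sequences of coordinates $x_n,y_n,w_n$. Let $\theta$ be the
$k$-automorphism of $U$ which raises all indices by one. Then
$\theta^{12}=\tau_1^6\tau_2^4\tau_3^3$, where $\tau_i$ is the Frobenius of the
$i$-th tensor factor.

The form $z^n\epsilon_1\mapsto x_n$, $z^n\epsilon_2\mapsto0$, and its analogues for
$y$ and $w$, define morphisms from $L\times U$ and from $L'\times U$ to $B$. As
$x\circ g=\theta^*x$, they glue to a morphism $\Sigma\to B$. Here $\Sigma$ is
obtained by identifying the fibres over one node of $N$ by the identity, and over
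the other by $\theta$. The Mayer--Vietoris sequence gives
$H^1(\Sigma,\sO)=\sO(U)/(\theta^*-1)$, and by construction $u_0$ restricts to the
class of $x_0y_0w_0$.

Suppose that $u_0\in(F^*-1)H^1(B',\sO)$ for a non-empty cover $B'$. As $\PP^1$ is
simply connected, $B'\times_B\Sigma$ is built in the same way from a non-empty
cover $U'\to U$ and a lift $\theta'$ of $\theta$. Hence
\begin{equation}\label{cob}
x_0y_0w_0=(\theta'^*-1)\alpha+\beta^p-\beta
\qquad\text{for some }\alpha,\beta\in\sO(U').
\end{equation}

The cover $U'$ comes from a cover of $\A^2\times\A^3\times\A^4\times S$, for a
smooth $\bar\F_p$-variety $S$ with $\sO(S)\subset k$. We may choose $S$ so that this
cover is invariant under $\tau_1^6\tau_2^4\tau_3^3$. Apply
Lemma~\ref{lem:drinfeld} with the exponents $(6,4,3,0)$, and take Galois closures
over $\F_p$. We find non-zero finite \'etale $P_\nu$-algebras $R_\nu$ such that
$U'$ splits over
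\[U''=\Spec(R_2\otimes R_3\otimes R_4\otimes k).\]
The rings $R_\nu$ are perfect, so $\theta''=\tau_1^6\tau_2^4\tau_3^3$ is an
automorphism of $U''$ lifting $\theta^{12}$. The map
$c\mapsto\theta'^{-12}c\,\theta''$ permutes the non-empty finite set
${\rm Hom}_U(U'',U')$. So there are $c$ and $l\ge1$ with
$c\,\theta''^l=\theta'^mc$, where $m=12l$. Add the first $m$ translates of
\eqref{cob} under $\theta'$, and pull back by $c$. With new
$\alpha,\beta\in\sO(U'')$ we get
\begin{equation}\label{cob2}
\sum_{n=0}^{m-1}x_ny_nw_n=\bigl((\theta''^l)^*-1\bigr)\alpha+\beta^p-\beta.
\end{equation}

View $R_\nu$ as a module over a polynomial ring $\F_p[\tau]$, with $\tau$ acting by
Frobenius. The field $\F_p(z)$, with $\tau$ acting as $z^\nu$, is a divisible, hence
injective, module. So $x_n\mapsto z^n$ extends to an additive map
$\lambda_\nu:R_\nu\to\F_p(z)$ with $\lambda_\nu(h^p)=z^\nu\lambda_\nu(h)$. Apply
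$\lambda_2\otimes\lambda_3\otimes\lambda_4\otimes1$ to \eqref{cob2}. Clear
denominators by a product $Q_1(z_1)Q_2(z_2)Q_3(z_3)$ of non-zero polynomials over
$\F_p$. We obtain
\begin{equation}\label{cob3}
Q_1Q_2Q_3\cdot(1+\zeta+\cdots+\zeta^{m-1})
=(\zeta^m-1)\alpha'+(\eta\sigma-1)\beta'
\end{equation}
in $k[z_1^{\pm1},z_2^{\pm1},z_3^{\pm1}]$.

The monomials $\zeta,\eta,z_3$ form a basis of the group of monomials. Modulo
$\zeta$ and $\eta$ one has $z_1\equiv z_3$ and $z_2\equiv z_3^{-2}$. Consider the
additive map to $k[z_3^{\pm1}]$ given, for $\gamma\in k$, by
\[\gamma\,\zeta^i\eta^jz_3^n\longmapsto
\begin{cases}\gamma^{p^{-j}}z_3^n&\text{if }m\mid i,\\0&\text{otherwise.}\end{cases}\]
It kills the right side of \eqref{cob3}. It sends the left side to
$Q_1(z_3)Q_2(z_3^{-2})Q_3(z_3)\neq0$. This contradiction proves
Proposition~\ref{prop:B}, and with it Theorem~\ref{Counter}.
\end{proof}

\end{document}
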